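\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A Short Proof of the Composition-Diamond Lemma for Tensor
Product of Free Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We give a short, self-contained proof of
the Composition-Diamond lemma of Bokut, Chen and Chen for $k\langle
X\rangle\otimes k\langle Y\rangle$ with an arbitrary monomial order.
The proof treats all types of composition at once and applies
unchanged to any finite number of factors. As an application, we lift
Gr\"obner-Shirshov bases from $k[X]\otimes k\langle Y\rangle$ to
$k\langle X\rangle\otimes k\langle Y\rangle$ without computing
compositions and without assuming minimality.

\medskip

\noindent {\bf AMS} Mathematics Subject Classification: 16S10, 16S15,
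13P10

\section{Introduction}

The method of compositions goes back to the 1962 paper of A. I.
Shirshov \cite{s62} on Lie algebras. Its associative version was
written down by L. A. Bokut \cite{b76} and G. M. Bergman \cite{b}.
Parallel theories for power series and for polynomials are due to H.
Hironaka \cite{H64} and B. Buchberger \cite{bu70}. The central
statement, the Composition-Diamond lemma (CD-lemma), has the following
form.

\emph{The monomials containing no leading word of a set $S$ of monic
relations form a linear basis of the quotient algebra exactly when
every composition of elements of $S$ is trivial.}

What a composition is depends on the ambient algebra. The following
works are the closest to our subject.

A. A. Mikhalev and A. A. Zolotykh \cite{MZ} settled the case of
$k[X]\otimes k\langle Y\rangle$.

L. A. Bokut, Yuqun Chen and Yongshan Chen \cite[Theorem 3.4]{bcc}
settled the case of $k\langle X\rangle\otimes k\langle Y\rangle$,
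where the compositions are given by sixteen formulas. Their proof goes
through eighteen relative positions of two leading words. The longest
calculation is for the crossed position, in which the words are
disjoint and stand in one order in $X$ and in the opposite order in
$Y$. A division lemma and a double induction then give the theorem.

Y. Kobayashi \cite{kobayashi} obtained a critical pair theorem for
algebras based on well-ordered semigroups, and L. Hellstr\"om \cite{H}
obtained a generic diamond lemma. To deduce the theorem of \cite{bcc}
from such a general result, one must still show that the listed
compositions account for all ambiguities.

L. A. Bokut and Yuqun Chen \cite{bc} surveyed the known CD-lemmas,
describing compositions through least common multiples of leading
words.

The purpose of this paper is to prove the theorem of \cite{bcc}, with
the same compositions, directly from the definitions. The main point
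is to handle each alphabet separately. After common prefixes and
suffixes are cancelled, two occurrences of leading words either give a
composition or are disjoint in both alphabets. In the second case they
define a new bilinear product $\circ$ on the algebra, and the identity
$$
f\circ\bar g-\bar f\circ g=(f-\bar f)\circ g-f\circ(g-\bar g)
$$
applies whether the position is crossed or not. This is the only
calculation in the proof. The division lemma and the double induction
are replaced by the choice of one triangular basis.

These tools have precedents. For the ordinary product, the identity
above is the classical treatment of disjoint subwords, see \cite{b}.
Removing a common context, and resolving an ambiguity by a bilinear
map, correspond to the shadow and montage ambiguities of Hellstr\"om
\cite{H}. Triangular bases belong to the linear algebra view of
Gr\"obner bases, see D. Lazard \cite{L} and the Gauss bases of T. Mora
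\cite{M}. Our contribution is to see that, applied one alphabet at a
time, they remove the case analysis of \cite{bcc}. No result of these
works is assumed, not even the CD-lemma for free algebras. In the last
section we also shorten the proof of the lifting theorem of
\cite{bcc}, by following the original argument of D. Eisenbud, I.
Peeva and B. Sturmfels \cite{eps} for $k[X]$.

\section{Preliminaries}

We need one fact about words and one about vector spaces. Throughout,
$k$ is a field. For a set $Z$, we write $Z^*$ for the free monoid on
$Z$, $1$ for the empty word and $|w|$ for the length of $w$.

An equality
$$
w=aub=cvd
$$
in $Z^*$ marks an occurrence of $u$ and an occurrence of $v$ in $w$.
Any of these words may be empty. We call the equality \emph{reduced}
if $1\in\{a,c\}$ and $1\in\{b,d\}$. Since the shorter of $a,c$ is a
prefix of the other, and the shorter of $b,d$ is a suffix of the
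other, every such equality becomes reduced when this prefix and this
suffix are cancelled.

By definition, a reduced equality is of at least one of the following
kinds:

\smallskip
\emph{Inclusion}: $a=b=1$ or $c=d=1$.

\emph{Intersection}: $|w|<|u|+|v|$, and either $a=d=1$ or $b=c=1$.

\emph{Disjoint}: $|w|\geq|u|+|v|$, and either $a=d=1$ or $b=c=1$.
\smallskip

\noindent In the disjoint kind, the two occurrences lie at opposite
ends of $w$ with a \emph{gap} $t\in Z^*$ between them, so that
\begin{equation}\label{gap}
(a,b,c,d)=(1,\,tv,\,ut,\,1)\quad\mbox{or}\quad
(a,b,c,d)=(vt,\,1,\,1,\,tu).
\end{equation}
When the first alternative holds, we say that $u$ \emph{comes first}.

Next, let $N$ be a well-ordered set, whose elements we call words, and
$kN$ the vector space with basis $N$. The \emph{leading word} $\bar f$
of $0\neq f\in kN$ is the greatest word occurring in $f$. If its
coefficient is $1$, then $f$ is \emph{monic}.

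\begin{lemma}\label{basis}
For each $w\in N$, let $e_w\in kN$ be monic with leading word $w$.
Then $\{e_w \mid w\in N\}$ is a basis of $kN$, and the leading word of
a nontrivial combination $\sum\alpha_we_w$ is the greatest $w$ with
$\alpha_w\neq0$.
\end{lemma}

\textbf{Proof: }The greatest $w$ with $\alpha_w\neq0$ occurs in the
sum with coefficient $\alpha_w$, and no greater word occurs. This
gives the last claim and linear independence. As $w-e_w$ is a
combination of words less than $w$, induction on $w$ shows that every
word lies in the span of the family. \ \ $\square$

\section{Composition-Diamond Lemma for Tensor Product}

Let $X,Y$ be sets and let $N$ be the monoid $X^*\times Y^*$. We write
its elements as $u=u^Xu^Y$, so that $(uv)^Z=u^Zv^Z$ for $Z=X,Y$. Its
monoid algebra is
$$
kN=k\langle X\rangle\otimes k\langle Y\rangle.
$$
Fix any \emph{monomial order} on $N$, that is, a well order for which
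$u<v$ implies $aub<avb$ for all $a,b\in N$.

Let $S\subset kN$ be a set of monic polynomials. An \emph{$S$-word} is
a polynomial $asb$ with $s\in S$ and $a,b\in N$. It is monic with
leading word $a\bar sb$. The $S$-words span the ideal $Id(S)$
generated by $S$. Denote by $I_w$ the span of the $S$-words whose
leading words are less than $w$. Since the order is monomial,
\begin{equation}\label{context}
pI_wq\subset I_{pwq}\qquad(p,q,w\in N).
\end{equation}

An \emph{ambiguity} is an equality
$$
w=a\bar fb=c\bar gd,\qquad f,g\in S,\quad a,b,c,d\in N,
$$
where $f=g$ is allowed. It consists of an $X$-\emph{part} and a
$Y$-\emph{part}, namely the equalities $w^Z=a^Z\bar f^Zb^Z=c^Z\bar
g^Zd^Z$ in $Z^*$ for $Z=X,Y$. If both parts are reduced and at least
one is an inclusion or an intersection, then
$$
(f,g)_w=afb-cgd
$$
is called a \emph{composition}. It is \emph{trivial modulo} $(S,w)$ if
it lies in $I_w$. The set $S$ is a \emph{Gr\"obner-Shirshov basis} if
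every composition is trivial.

These are the definitions of \cite[Section 3]{bcc}, where the
compositions are listed under the following numbers.
\begin{center}
\begin{tabular}{l|ccc}
 & $Y$-inclusion & $Y$-intersection & $Y$-disjoint\\ \hline
$X$-inclusion & 1.3, 1.4 & 3.1 & 1.1\\
$X$-intersection & 3.2 & 2.3, 2.4 & 2.1\\
$X$-disjoint & 1.2 & 2.2 & none
\end{tabular}
\end{center}
Each kind has two alternatives, so each of the eight cells has four.
Exchanging $f$ and $g$, which only changes the sign of a composition,
leaves two, and these are the two formulas given in \cite{bcc}. As in
the proof of \cite[Lemma 3.2]{bcc}, ``disjoint'' refers to the marked
occurrences. The table serves only to compare the definitions and is
not used below.

\begin{lemma}\label{key}
If $S$ is a Gr\"obner-Shirshov basis, then $afb-cgd\in I_w$ for every
ambiguity $w=a\bar fb=c\bar gd$.
\end{lemma}

\textbf{Proof: }Cancelling in $X^*$ and in $Y^*$ separately, write
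$a=pa'$, $c=pc'$, $b=b'q$, $d=d'q$ in $N$ so that both parts of
$a'\bar fb'=c'\bar gd'$ are reduced. Then $afb-cgd=p(a'fb'-c'gd')q$.
By (\ref{context}), we may therefore assume that both parts of the
given ambiguity are reduced.

If $afb-cgd$ is a composition for this ambiguity, it lies in $I_w$ by
hypothesis. Otherwise both parts are disjoint, with gaps $t^X$ and
$t^Y$. For $u,v\in N$, define $u\circ v\in N$ by
$$
(u\circ v)^Z=
\begin{cases}
u^Zt^Zv^Z & \mbox{if $\bar f^Z$ comes first in the $Z$-part,}\\
v^Zt^Zu^Z & \mbox{otherwise,}
\end{cases}
\qquad Z=X,Y,
$$
and extend $\circ$ bilinearly to $kN$. By (\ref{gap}),
$$
u\circ\bar g=aub,\qquad \bar f\circ v=cvd.
$$
When one argument of $\circ$ is a fixed word, the other argument is
multiplied on the left and on the right by fixed elements of $N$,
because this is so in each alphabet. Hence, for a word $u<\bar f$, the
polynomial $u\circ g$ is an $S$-word with leading word $u\circ\bar
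g=aub<w$. Likewise, for a word $v<\bar g$, the polynomial $f\circ v$
is an $S$-word with leading word $\bar f\circ v=cvd<w$. Therefore
$$
afb-cgd=f\circ\bar g-\bar f\circ g
=(f-\bar f)\circ g-f\circ(g-\bar g)\in I_w. \quad\square
$$

\begin{theorem}\label{main}
(Composition-Diamond lemma, \cite[Theorem 3.4]{bcc}) For any monomial
order on $N$ and any set $S$ of monic polynomials in $kN=k\langle
X\rangle\otimes k\langle Y\rangle$, these conditions are equivalent:
\begin{enumerate}
\item[(1)] $S$ is a Gr\"obner-Shirshov basis.
\item[(2)] Every nonzero $h\in Id(S)$ has $\bar h=a\bar sb$ with
$s\in S$ and $a,b\in N$.
\item[(3)] The set $Irr(S)=N\setminus\{a\bar sb \mid s\in S,\ a,b\in
N\}$ is a $k$-basis of $kN/Id(S)$.
\end{enumerate}
\end{theorem}

\textbf{Proof: }For $w\in Irr(S)$ put $e_w=w$. For every other $w\in
N$ choose one $S$-word $e_w$ with leading word $w$, and let $V$ be the
span of the chosen $S$-words. By Lemma \ref{basis},
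$$
kN=V\oplus kIrr(S),\qquad V\subset Id(S).
$$
Thus $Irr(S)$ is a basis of $kN/V$, and condition (3) says exactly
that $V=Id(S)$.

$(1)\Rightarrow(3)$. We show by induction on $w$ that every $S$-word
with leading word $w$ lies in $V$. Such an $S$-word belongs to
$e_w+I_w$ by Lemma \ref{key}. Here $e_w\in V$, and $I_w\subset V$ by
the induction hypothesis. So $Id(S)=V$.

$(2)\Rightarrow(3)$. Condition (2) gives $Id(S)\cap kIrr(S)=0$, so
$Id(S)=V$ by the decomposition above.

$(3)\Rightarrow(1),(2)$. Let $0\neq h\in Id(S)=V$. By Lemma
\ref{basis}, $\bar h\notin Irr(S)$, which is condition (2), and $h$ is
a combination of $S$-words $e_u$ with $u\leq\bar h$. If $h$ is a
composition $(f,g)_w$, then $\bar h<w$ and hence $h\in I_w$, which is
condition (1). \ \ $\square$

\medskip

\noindent{\bf Remark}: The proof never divides in $k$ and never uses
that there are two alphabets. Letting $Z$ run over $X_1,\dots,X_n$, we
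obtain Theorem \ref{main} for $k\langle X_1\rangle\otimes\cdots\otimes
k\langle X_n\rangle$ over any commutative ring $k$ with $1\neq0$. A
composition then comes from an ambiguity whose $n$ parts are reduced,
at least one being an inclusion or an intersection. A list in the
manner of \cite{bcc} would have $(6^n-2^n)/2$ formulas, that is, $104$
already for $n=3$.

\medskip

\noindent{\bf Remark}: The argument with $\circ$ needs no hypothesis
on the compositions of $S$. So a composition whose parts are both also
of the disjoint kind, as can happen with empty words, is always
trivial. For $Y=\emptyset$ the remaining compositions are the usual
inclusions and intersections, and Theorem \ref{main} becomes the
classical CD-lemma for $k\langle X\rangle$.

\section{Applications}

The applications in \cite[Section 4]{bcc} are obtained there by
checking compositions. Conditions (2) and (3) give them more quickly.

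\begin{example}
(\cite[Example 4.1]{bcc}) If $S_1\subset k\langle X\rangle$ and
$S_2\subset k\langle Y\rangle$ are Gr\"obner-Shirshov bases for the
restrictions of a monomial order on $N$, then $S_1\cup S_2$ is a
Gr\"obner-Shirshov basis in $kN$.
\end{example}

\textbf{Proof: }The quotient $kN/Id(S_1\cup S_2)$ is the tensor
product of $k\langle X\rangle/Id(S_1)$ and $k\langle
Y\rangle/Id(S_2)$. By the last remark, these have bases
$Irr(S_1)\subset X^*$ and $Irr(S_2)\subset Y^*$. The product of the
two bases is $Irr(S_1\cup S_2)$, so condition (3) holds. \ \ $\square$

\medskip

We turn to lifting. Let $X$ be linearly ordered, $[X]$ the free
commutative monoid on $X$, and $M=[X]\times Y^*$, so that
$kM=k[X]\otimes k\langle Y\rangle$. Fix any monomial order on $M$. As
in \cite{bcc}, a monic set $S\subset kM$ is a Gr\"obner-Shirshov basis
if it satisfies condition (2) with $M$ in place of $N$.

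Let $\gamma:kN\to kM$ be the natural homomorphism. Let $\delta:kM\to
kN$ be the linear map that writes the $X$-letters of each monomial in
nondecreasing order. For $u,v\in N$ put
$$
u<v\iff\gamma(u)<\gamma(v)\ \mbox{ or }\
\bigl(\gamma(u)=\gamma(v)\mbox{ and }u^X<_{lex}v^X\bigr).
$$
The words with a given image $m\in M$ differ only by a permutation of
their $X$-letters. They are finite in number, and $\delta(m)$ is the
least of them. The order on $N$ is monomial, and
$\overline{\delta(h)}=\delta(\bar h)$ for $0\neq h\in kM$.

For $1\neq m\in[X]$, let $U(m)$ be the submonoid of $[X]$ generated by
the letters lying strictly between the least and the greatest letter
of $m$. Put $U(1)=\{1\}$.

For minimal $S$, the next theorem is \cite[Theorem 4.6]{bcc}. The case
$Y=\emptyset$ and the idea of the proof come from \cite{eps}.

\begin{theorem}
For every Gr\"obner-Shirshov basis $S$ in $k[X]\otimes k\langle
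Y\rangle$, the set
$$
S'=\{\delta(us)\mid s\in S,\ u\in U(\bar s^X)\}\cup
\{xx'-x'x\mid x,x'\in X,\ x>x'\}
$$
is a Gr\"obner-Shirshov basis in $k\langle X\rangle\otimes k\langle
Y\rangle$.
\end{theorem}

\textbf{Proof: }We verify condition (2) of Theorem \ref{main}. Let
$0\neq h\in Id(S')$. If $\bar h^X$ has a subword $xx'$ with $x>x'$,
then $\bar h$ contains the leading word of $xx'-x'x$.

Otherwise $\bar h=\delta(m)$, where $m=\gamma(\bar h)$. Since
$\delta(m)$ is the least word with image $m$, all other words of $h$
have images less than $m$. So $\gamma(h)$ is nonzero with leading word
$m$. As $\gamma(S')\subset Id(S)$, we have $\gamma(h)\in Id(S)$, and
therefore $m=rc\bar sd$ with $s\in S$, $r\in[X]$ and $c,d\in Y^*$.

If $\bar s^X\neq1$, let $x_-$ and $x_+$ be its least and greatest
letters. Factor $r=aub$ in $[X]$ so that all letters of $a$ are $\leq
x_-$, all letters of $b$ are $\geq x_+$, and $u\in U(\bar s^X)$. If
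$\bar s^X=1$, take $a=r$ and $u=b=1$. In both cases
$$
\bar h=\delta(m)=\delta(a)c\cdot\delta(u\bar s)\cdot\delta(b)d,
$$
and $\delta(u\bar s)$ is the leading word of $\delta(us)\in S'$.
\ \ $\square$

\end{document}
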